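# Existence and axisymmetric stability of gravity-localizing Maxwell gauged $\mathbb{C}P^1$ branes in six dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3-brane formed by a Maxwell gauged $\mathbb{C}P^1$ soliton in six dimensions. Gravity-localizing solutions of this model were known only numerically, for unit winding, and their stability was undecided. We prove that a smooth brane with finite four-dimensional Planck mass exists for every winding number, every gravitational coupling $\alpha>0$ and every bulk cosmological constant $\beta<0$, at a critical strength of the potential. The bulk approaches AdS$_6$ if and only if $\alpha|\beta|\le5$. Beyond this threshold it approaches an explicit anisotropic geometry and still localizes gravity. With all fields fluctuating, these branes have no growing axisymmetric mode and no axisymmetric massless vector.

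## I. Introduction

An infinite extra dimension is compatible with four-dimensional gravity if the warp factor falls off quickly enough [1]. Gherghetta and Shaposhnikov extended this mechanism to a string-like defect in six dimensions [2]. It is then natural to ask whether an ordinary field theory can supply the defect.

Numerical constructions exist for the Abelian Higgs vortex [3,4] and for baby skyrmions [5]. Exact solutions have been found by adapting the potential to a chosen profile [6]. Kodama, Kokubu and Sawado [7] used the Maxwell gauged $\mathbb{C}P^1$ model. Its parameters are the gravitational coupling $\alpha$, the bulk cosmological constant $\beta$ and the strength $\gamma$ of the potential. For winding number $n=1$ they computed a patch of the fine-tuning surface $\gamma(\alpha,\beta)$. They also observed that an AdS$_6$ tail with exponentially decaying sources requires $\alpha|\beta|<5$. To our knowledge no existence proof has appeared.

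Stability is less well understood. Zero modes of the Abelian vortex were analyzed in Ref. [8], and its axisymmetric scalar modes in Ref. [4]. Ref. [5] mainly perturbs matter and gravity separately. Ref. [7] examined zero modes only, left their normalizability partly open, and described the brane as quasi-stable.

We prove the following for all integers $n\ge1$, all $\alpha>0$ and all $\beta<0$. Here $M$ and $L$ are the warp factors of the brane and of the circle, and $c=\sqrt{\alpha|\beta|/10}$.

**(A) Existence.** There is a finite $\gamma_*(n,\alpha,\beta)>|\beta|/2$ at which the model has a smooth brane of winding number $n$, with bounded curvature invariants and finite Planck mass. For $\gamma>\gamma_*$, no solution within the same ansatz is regular on the whole transverse plane.

**(B) Geometry.** For $\alpha|\beta|\le5$, this brane has $M'/M\to-c$ and $L'/L\to-c$, and its matter stress tensor tends to zero. For $\alpha|\beta|>5$,
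$$\frac{M'}{M}\to-p_*,\qquad \frac{L'}{L}\to-\frac1{2p_*},\qquad p_*^2=\frac{4\alpha|\beta|-3+\sqrt{(4\alpha|\beta|-3)^2-64}}{64}>\frac12. \tag{1.1}$$

**(C) Stability.** Every smooth, axisymmetric, finite-energy mode of this brane that is not pure gauge has a real, non-negative squared mass. The massless graviton is normalizable, and there is no axisymmetric massless vector mode.

We obtain $\gamma_*$ as the largest $\gamma$ for which the Hamiltonian constraint, relaxed to an inequality, can be satisfied on the whole plane. The general principle that extremal initial data are static is due to earlier authors [9]. So are the treatment of the warp factor as the solution of a linear constraint [10] and the link between second variations and stability [11]. The threshold in (B) is a spacelike analogue of the change from AdS to Lifshitz ground states found by Gubser and Nellore [12].

Sec. II fixes the model and Sec. III the boundary conditions. Sec. IV constructs the solution, and Sec. V determines its behavior at both ends, completing (A) and (B). Sec. VI proves (C), and Sec. VII concludes. Two technical arguments are given in the appendices.

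## II. Six-dimensional model and field equations

In the dimensionless units of Ref. [7], the action is
$$\int d^6x\sqrt{-\mathcal G}\left[\frac{R}{2\alpha}-\beta-\frac14F_{MN}F^{MN}-|(\partial+iA)\mathbf z|^2-\gamma(1-\mathbf z^\dagger\sigma^3\mathbf z)\right],\tag{2.1}$$
with $\mathbf z^\dagger\mathbf z=1$. The ansatz is
$$ds^2=M^2\eta_{\mu\nu}dx^\mu dx^\nu+d\rho^2+L^2d\theta^2,\quad \mathbf z=\left(\cos\tfrac f2\,e^{-in\theta},\ \sin\tfrac f2\right)^T,\quad A=(n-a)\,d\theta .\tag{2.2}$$
A prime denotes $d/d\rho$. We put $b=-\beta$, so that $\alpha b=10c^2$, and define
$$m=\frac{M'}M,\quad \ell=\frac{L'}L,\quad K=3m+\ell,\quad \sigma=\ell-m,\quad W=M^4L,\quad B=-\frac{a'}L,\quad s=\sin^2\frac f2,$$
$$v=a^2(1-s)+(n-a)^2s=(a-ns)^2+n^2s(1-s),$$
$$\mathcal E=\frac{f'^2}4+\frac{B^2}2+\frac v{L^2}+2\gamma s,\qquad V=\frac v{L^2}+2\gamma s-b .$$
Here $\mathcal E$ is the matter energy density. Note that $v$ vanishes only at $(s,a)=(0,0)$ and $(1,n)$.

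The reduced field equations of Ref. [7] are
$$(Wf')'=W\left[\frac{n(n-2a)}{L^2}+2\gamma\right]\sin f,\tag{2.3}$$
$$(M^4B)'=-2M^4\,\frac{a-ns}L,\tag{2.4}$$
$$K'=-\tfrac58K^2-\tfrac38\sigma^2-\alpha(\mathcal E-b),\tag{2.5}$$
$$4m'+10m^2=\alpha\left(-\tfrac14f'^2+\tfrac12B^2+v/L^2-2\gamma s+b\right),\tag{2.6}$$
$$4m\ell+6m^2=\alpha\left(\tfrac14f'^2+\tfrac12B^2-V\right).\tag{2.7}$$
Eq. (2.5) is the Hamiltonian constraint. We shall also use the linear combinations
$$(Wm)'=\tfrac\alpha4W(B^2-4\gamma s+2b),\qquad (W\sigma)'=-\alpha W(B^2+2v/L^2),\tag{2.8}$$
$$K'=-\ell\sigma-\alpha\left(\tfrac12f'^2+B^2\right),\qquad m'=m\sigma+\alpha\left(\frac v{2L^2}-\frac{f'^2}8\right).\tag{2.9}$$

## III. Boundary conditions

### A. Soliton and geometry

A regular brane satisfies
$$f(0)=\pi,\quad a(0)=n,\quad M(0)=1,\quad M'(0)=0,\quad L(0)=0,\quad L'(0)=1.\tag{3.1}$$
It carries winding number $n$ and localizes gravity if
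$$f(\infty)=a(\infty)=0,\qquad \int_0^\infty M^2L\,d\rho<\infty.\tag{3.2}$$
We shall not impose (3.2). It will follow from extremality.

### B. Admissible configurations

A *configuration* consists of $L,f,a\in H^1_{\rm loc}(0,\infty)$ and $m\in L^2_{\rm loc}(0,\infty)$ such that $L>0$, $(L,f,a)\to(0,\pi,n)$ as $\rho\to0$, and $\int_0^1L(m^2+\mathcal E)<\infty$. We set $M=\exp\int m$ and
$$\lambda=LK=L'+3mL .$$
The configuration is *$\gamma$-admissible* if $\lambda$ has locally bounded variation and, in the sense of measures,
$$\lambda'\le-L\left[6m^2+\alpha(\mathcal E-b)\right],\qquad \lambda_0:=\lambda(0+)\le1.\tag{3.3}$$
The first condition is equivalent to Eq. (2.5) with $=$ replaced by $\le$. We call the difference between the two sides the *slack*. The function $K$ can jump only downwards, and we take it to be left-continuous. Every regular solution on $[0,\infty)$ is admissible.

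Admissibility gives $K'\le\frac58(16c^2-K^2)$. If $K<-4c$ at some point, then $K$ reaches $-\infty$ within a finite distance. Riccati comparison therefore yields
$$-4c\le K\le4c\coth(5c\rho/2).\tag{3.4}$$
Integrating the inequality then gives
$$\int_{\rho}^{\rho+1}(K^2+\sigma^2+\alpha\mathcal E)\le C(c,r)\qquad\text{for }\rho\ge r>0.\tag{3.5}$$
Appendix A shows that, for some $r_0=r_0(c)>0$ and all $\rho\le r_0$,
$$L\le4\rho,\qquad \int_0^{r_0}L(6m^2+\alpha\mathcal E)\le2,\qquad (n-a)^2\le\frac{8\rho^2}\alpha.\tag{3.6}$$
It also shows that $L/\rho\to\lambda_0>0$ as $\rho\to0$. None of these bounds depends on $\gamma$.

## IV. Extremal solutions

### A. Method

Define
$$\gamma_*=\sup\{\gamma>0:\ \text{a }\gamma\text{-admissible configuration exists}\}.\tag{4.1}$$
The nonexistence statement in (A) follows from this definition.

We first show that $\gamma_*>b/2$. Take
$$m=0,\quad a=n,\quad L=\tfrac12(\rho+\tanh\rho),\quad f=\pi-2h,\quad h=\min(\epsilon\rho,\pi/2).$$
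Condition (3.3) becomes $\alpha(\mathcal E-b)\le-L''/L$. The right side is positive, and it is bounded away from zero on bounded intervals. With $C_n=\pi^2/4+4n^2$ and $\gamma>b/2$,
$$\mathcal E-b\le\left(C_n/\rho^2-b\right)\sin^2h+(2\gamma-b).$$
Let $R^2=2C_n/b$ and $\epsilon R<\pi/2$. The first term is at most $C_n\epsilon^2$ for $\rho\le R$, and at most $-\frac b2\sin^2(\epsilon R)$ for $\rho\ge R$. Choosing first $\epsilon$ and then $2\gamma-b$ small gives an admissible configuration.

Appendix A proves that $\gamma_*$ is finite and is attained by a configuration with $0\le f\le\pi$ and $0\le a\le n$. This configuration will be our brane. From now on $\gamma=\gamma_*$, and we call any $\gamma_*$-admissible configuration *extremal*.

The main consequence of maximality is the following, proved in Appendix B.

**Trapping property.** *There is an $\eta>0$ such that every extremal configuration has $V>\eta$ wherever $K\ge-\eta$.*

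Since $K'\le-\alpha V$ and $V$ is continuous, $K$ must fall below $-\eta$ and cannot return. Every extremal configuration therefore satisfies
$$-4c\le K\le-\eta\qquad\text{for all large }\rho.\tag{4.2}$$

### B. Saturation of the constraint

**Comparison property.** *Fix an extremal configuration and $\rho_1>0$. Suppose a second configuration is $\gamma_*$-admissible on a bounded interval starting at the origin, and ends with the values $(L,f,a)(\rho_1)$. Then its final value $\tilde K$ is at most $K(\rho_1)$.*

To prove this, suppose $\tilde K\ge K(\rho_1)$, and shift the second radial coordinate so that the endpoints agree. Continue the second configuration with the functions $\sigma,f,a$ of the first, by solving Eq. (2.5) for $\tilde K$ together with $(\ln\tilde L)'=(\tilde K+3\sigma)/4$. The differences $d=\tilde K-K$ and $g=\ln(\tilde L/L)$ obey
$$d'=-\tfrac58(K+\tilde K)d+\alpha\left(\tfrac12B^2+v/L^2\right)(1-e^{-2g})+\text{slack},\qquad g'=d/4,$$
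where the slack is that of the first configuration.

This system is cooperative, so $d$ and $g$ stay non-negative. Since $\tilde K$ is bounded above by Riccati comparison, the continuation is global and hence extremal. Both configurations satisfy (4.2), so eventually $d\le4c$ and $d'\ge\frac54\eta d$. Once positive, $d$ would stay positive and grow without bound. Thus $d\equiv0$, which proves the property.

The same argument, with the second configuration equal to the first, shows that the slack vanishes beyond any $\rho_1$. So **every extremal configuration satisfies Eq. (2.5) exactly**.

It also has $\lambda_0=1$. Indeed, $(L/\lambda_0,m,f,a)$ is extremal with the same $K$ and $\sigma$. If $\lambda_0<1$, it has nonzero slack unless $v\equiv0$. But $v\equiv0$ forces $(s,a)\equiv(1,n)$ and $K'\le-\alpha(2\gamma_*-b)<0$, contradicting (3.4).

### C. The remaining field equations

Restore the radial metric component $N^2d\rho^2$, so that the derivative terms of $\mathcal E$ acquire a factor $N^{-2}$. With $u=M^2$, Eqs. (2.3)–(2.7) are the Euler–Lagrange equations, for $f,a,u,L,N$ respectively, of
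$$S=\int d\rho\left[-\frac{\frac32Lu'^2+2L'uu'}N+\alpha NL(\mathcal E-b)u^2\right].\tag{4.3}$$
Given $(N,L,f,a)$, the Hamiltonian constraint is the first-order equation
$$\lambda'=-\frac{6L\hat m^2}N-\alpha NL(\mathcal E-b),\qquad \hat m:=\frac{N\lambda-L'}{3L}.\tag{4.4}$$
For any solution $\lambda$ and *any* function $u$, expanding the square gives
$$S_{[\rho_0,\rho_1]}=-\big[\lambda u^2\big]_{\rho_0}^{\rho_1}-\int_{\rho_0}^{\rho_1}\frac{3L}{2N}(u'-2\hat mu)^2d\rho.\tag{4.5}$$

Deform $(N,L,f,a)$ by $\epsilon$ times smooth functions supported in $(\rho_0,\rho_1)$, where $\rho_0>0$, and keep $u$ fixed. Let $\lambda_\epsilon$ solve Eq. (4.4) with $\lambda_\epsilon(\rho_0)=\lambda(\rho_0)$. Written in proper distance, the deformed fields with warp factor $\exp\int\hat m$ are admissible up to $\rho_1$. The comparison property gives $\lambda_\epsilon(\rho_1)\le\lambda(\rho_1)$.

The integral in Eq. (4.5) is $O(\epsilon^2)$. Hence $S_\epsilon-S_0\ge-O(\epsilon^2)$ for both signs of $\epsilon$, and the first variation vanishes.

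All five field equations therefore hold weakly on $(0,\infty)$. They make $Wf'$, $M^4B$, $M^4m$ and $\lambda$ absolutely continuous. The first derivatives of the fields are thus continuous, and by iteration the solution is smooth for $\rho>0$.

## V. Asymptotic solutions

### A. At the origin

We know that $\lambda\to1$ and $L/\rho\to1$. Introduce $t=\int d\rho/L$, so that $t/\ln\rho\to1$, and put $\zeta=mL$. Eq. (2.6) becomes
$$\zeta_t=\lambda\zeta-\tfrac{11}2\zeta^2+O\big(L^2(\mathcal E+1)\big).$$
By (3.6), near $t=-\infty$ we have $\zeta\in L^2(dt)$, and the last term is in $L^1(dt)$. The oscillation of $\zeta$ on unit intervals therefore tends to zero. Hence $\zeta\to0$ and $M=\rho^{o(1)}$.

In the rest of this subsection, estimates hold for every $\epsilon>0$. The function $\varphi=\pi-f\ge0$ tends to zero and satisfies
$$\varphi_{tt}+4\zeta\varphi_t=(n^2+o(1))\varphi.$$
The maximum principle gives $\varphi=O(\rho^{1-\epsilon})$, and the equation gives the same bound for $\varphi_t$. Hence $a-ns=O(\rho)$, and Eq. (2.4) shows that $M^4B$ is bounded. Consequently $\mathcal E=O(\rho^{-\epsilon})$, and both right sides in Eq. (2.8) are $O(\rho^{1-\epsilon})$.

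It follows that $W\sigma=M^4(\lambda-4\zeta)$ has a finite limit, so $M$ is bounded. Then $Wm=M^4\zeta\to0$, and integration gives $m=O(\rho^{1-\epsilon})$. Thus $M(0)$ is finite and positive, and we normalize it to $1$. Finally $L'=\lambda-3\zeta=1+O(\rho^{2-\epsilon})$. This establishes (3.1).

For smoothness, use the isothermal Cartesian coordinates $e^t(\cos\theta,\sin\theta)$. By Eq. (2.8), $\Delta M^4=\alpha M^4(B^2-4\gamma s+2b)$. By Eq. (2.5), the Gauss curvature of the transverse plane is $\frac32\Delta u/u+\alpha(\mathcal E-b)$. The gauge field is in Coulomb gauge.

Together with the matter equations, these form a semilinear elliptic system for $M$, the conformal factor, $\mathbf z$ and $A$, at most quadratic in gradients. The fields are bounded and their gradients are $O(\rho^{-\epsilon})$. The system therefore holds weakly across the origin, with sources in every $L^p$, $p<\infty$. Elliptic regularity makes all fields smooth.

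### B. At infinity

*The circle shrinks.* Eq. (2.9) gives
$$(KL^{-1/3})'=-L^{-1/3}\left[\tfrac43\ell^2+\alpha\left(\tfrac12f'^2+B^2\right)\right].\tag{5.1}$$
This is the holographic $c$-theorem [13] for the theory reduced on the circle.

Suppose $KL^{-1/3}$ had a finite limit. By (4.2), $L$ would stay between positive constants, and $\ell,f',B$ would be square integrable at infinity. A sequence of translates of the solution would then converge to a solution with constant $L,f,a$ and constant $m<0$.

For such a solution, Eq. (2.4) gives $a=ns$, and Eq. (2.8) gives
$$2m^2=\alpha\,\frac{n^2s(1-s)}{L^2}=\frac\alpha4(b-2\gamma s).$$
Thus $0<s<1$, and Eq. (2.3) gives $n^2(2s-1)/L^2=2\gamma$, so $s>1/2$. Eliminating $L$,
$$\frac b{2\gamma}=1+\frac{(1-s)(2s+1)}{2s-1}>1,$$
which contradicts $\gamma_*>b/2$. Therefore $KL^{-1/3}\to-\infty$, and $L\to0$.

*The matter reaches its vacuum.* By (3.5), $f$ and $a$ are uniformly continuous and $\int_\rho^{\rho+1}v\to0$. Hence $v\to0$. The limit $(s,a)=(1,n)$ would give $\limsup K'<0$, contradicting (3.4). So $f\to0$ and $a\to0$.

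Uniqueness for Eq. (2.3) now gives $0<f<\pi$ for $\rho>0$. At a point where $a=0$ or $a=n$, Eq. (2.4) would give $a''$ the wrong sign, so $0<a<n$.

*Gravity is localized.* We claim that $\sigma>0$. Otherwise Eq. (2.8) gives $W\sigma\le-\delta<0$ for large $\rho$. There $\ell\sigma=(K+3\sigma)\sigma/4\ge\frac34\sigma^2$, so Eqs. (2.9) and (4.2) imply $\int^\infty\sigma^2<\infty$. Since $W'/W=(5K-\sigma)/4$, the function $W$ then decays exponentially. This forces $|\sigma|\ge\delta/W\to\infty$, a contradiction.

For large $\rho$ we therefore have
$$m=\frac{K-\sigma}4\le-\frac\eta4,\qquad \frac{W'}W\le-\frac{5\eta}4.\tag{5.2}$$
As $L$ is bounded, (3.2) follows.

### C. Relationship for the string tension

By (3.5) and (5.2), the monotone function $W\sigma$ tends to zero. Thus
$$W\sigma=\alpha\int_\rho^\infty W\left(B^2+2v/L^2\right).\tag{5.3}$$
At $\rho=0$ the left side equals $1$, which is the tension relation of Refs. [3,7].

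At large $\rho$, Eqs. (3.5), (5.2) and (5.3) show that $\sigma$ is bounded. Hence so are $m$ and $\ell$. Put $y=a/L$. Then
$$y'=-B-\ell y,\qquad B'=-4mB-2(a-ns)/L.\tag{5.4}$$
We have $(a-ns)^2\le v$ and $(1-s)a^2\le v$. By (3.5), $y$ and $B$ are bounded in $H^1$ on unit intervals, and therefore pointwise.

Eq. (2.3) has the form $f''+(4m+\ell)f'=q(\rho)f$ with $q\sim n^2/L^2\to\infty$. By the maximum principle, $f$ decays faster than any exponential. Since $1/L$ grows at most exponentially, the same holds for $f'$ and $f/L^2$.

All sources are therefore bounded, and so are $m'$ and $\ell'$. The orthonormal components of the Riemann tensor are, up to sign, $m^2$, $m\ell$, $m'+m^2$ and $\ell'+\ell^2$. **This completes the proof of (A).**

We need one further relation. Eqs. (2.4) and (2.8) give
$$[W(\sigma-\alpha yB)]'=-2\alpha Wns(n-a)/L^2.$$
Integrating from infinity and using (5.2), we find $\sigma-\alpha yB\to0$.

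### D. The limiting geometry

Put $p=-m$. Any sequence of translates of $(p,y,B)$ towards infinity has a subsequence converging in $C^1_{\rm loc}$. The limit is a bounded solution on $\mathbb R$, with $y\ge0$ and $p\ge\eta/4$, of
$$y'=(p-\sigma)y-B,\qquad B'=4pB-2y,\qquad p'=\tfrac\alpha2\,yZ,\tag{5.5}$$
$$10p^2-4p\sigma=\alpha\left(\tfrac12B^2-y^2\right)+10c^2,\tag{5.6}$$
where $\sigma=\alpha yB$ and $Z=2pB-y$. We call any bounded solution with these properties a *limit solution*.

Boundedness gives $B(\rho)=2\int_\rho^\infty y(r)\exp(-4\int_\rho^rp)\,dr$. Together with Eq. (5.5), this leaves two cases. Either $y\equiv B\equiv0$ and $p\equiv c$, which is AdS$_6$, or $y>0$ and $B>0$ everywhere.

In the second case, the critical points of $p$ are the zeros of $Z$. From Eq. (5.5),
$$Z'=5pZ+B(1-2p^2+2p\sigma).$$
Where $Z=0$, Eq. (5.6) gives $\sigma=40p(p^2-c^2)/(8p^2+1)$. At every critical point we thus have
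$$p>c,\qquad p''=\frac{\alpha yB}{2(8p^2+1)}\,G(p),\qquad G(p)=64p^4-(80c^2-6)p^2+1.\tag{5.7}$$

Now $G(c)=(1-2c^2)(1+8c^2)$. Moreover $G/p^2$ increases for $p^2>1/8$ and is always at least $22-80c^2$. So if $c^2\le1/2$, then $G>0$ on $(c,\infty)$. If $c^2>1/2$, then $G$ changes sign exactly once on $(c,\infty)$, from negative to positive, at the value $p_*$ of Eq. (1.1).

A limit solution with constant $p$ is therefore either AdS$_6$ or, when $c^2>1/2$, the scaling solution
$$p=p_*,\qquad \ell=-\frac1{2p_*},\qquad \alpha y^2=2p_*^2-1,\qquad B=\frac y{2p_*}.\tag{5.8}$$
Taking translates shows that whenever $p$ converges at either end, its limit is one of these constant values.

*Case $c^2\le1/2$.* Consider a limit solution with $y>0$. Every critical point of $p$ is a strict minimum above $c$. After such a point, $p$ would increase to a limit above $c$, which is impossible. Without critical points, $p$ would be strictly monotone with both limits equal to $c$, which is also impossible. So AdS$_6$ is the only limit solution, and the brane converges to it.

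*Case $c^2>1/2$.* We first show that neither the brane nor a limit solution with $y>0$ can tend to AdS$_6$ as $\rho\to\infty$. By Eq. (5.4) or (5.5), the ratio $w=B/y$ satisfies
$$w'\ge w^2+(3p+\sigma)w-2 .$$
Suppose $p\to c$ and $\sigma\to0$. Since $w$ does not blow up, $\limsup w\le w_0$, where $w_0$ is the positive root of $w_0^2+3cw_0=2$. For $c^2>1/2$ we have $w_0<c$. Then $y'/y=p-\sigma-w$ is eventually positive, which excludes $y\to0$.

Now take a limit solution with $y>0$. By Eq. (5.7), critical points above $p_*$ are strict minima and those below $p_*$ are strict maxima. This has two consequences.

- If $p>p_*$ somewhere, then $p$ increases in one direction to a limit above $p_*$, which is impossible.
- If $p<p_*$ and $p'\le0$ somewhere, then $p$ decreases from there on. Its limit must be $c$, which we have just excluded.

Hence $p\le p_*$, and $p'>0$ wherever $p<p_*$. Following such a solution backwards gives $p\ge c$.

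For the brane itself, it follows that $p$ eventually crosses each level in $(c,p_*)$ only upwards, and that its limit points lie in $[c,p_*]$. So $p$ converges. The limit is not $c$, and the brane therefore converges to (5.8).

Since $c^2\le1/2$ means $\alpha|\beta|\le5$, **this proves (B).**

## VI. Linear stability analysis

### A. Framework

We consider all smooth perturbations that preserve the axial symmetry, $\theta\to\theta+\theta_0$ combined with $z_1\to e^{in\theta_0}z_1$. A mode has $\eta^{\mu\nu}\partial_\mu\partial_\nu=\mu^2$, where the squared mass $\mu^2$ is a priori complex. Exponential growth requires $\mu^2\notin[0,\infty)$.

For $\mu^2\ne0$ we use the standard tensor, vector and scalar decomposition and the longitudinal gauge [7,8]. We derive the matter equations from the action, keeping both the constraint $\mathbf z^\dagger\mathbf z=1$ and the relative phase of $z_1$ and $z_2$.

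The general axisymmetric fields are
$$ds^2=g_5+L^2(d\theta+\mathcal V)^2,\qquad A=(n-a)(d\theta+\mathcal V)+\mathcal A,$$
$$\mathbf z=\left(\cos\tfrac f2\,e^{-in\theta+i\chi_1},\ \sin\tfrac f2\,e^{i\chi_2}\right)^T.$$
Here $g_5$ is a metric, and $\mathcal V,\mathcal A$ are one-forms, on the space of $(x^\mu,\rho)$.

The background is invariant under $\theta\to-\theta$ combined with charge conjugation. The even fields $(g_5,L,f,a)$ and the odd fields $(\mathcal V,\mathcal A,\chi_1,\chi_2)$ therefore decouple at linear order. Kaluza–Klein reduction of Eq. (2.1) gives the odd Lagrangian
$$-W\left[\frac{L^2}{4\alpha}|d\mathcal V|^2+\frac12|d\mathcal A+(n-a)d\mathcal V|^2+(1-s)|d\chi_1+\mathcal A+n\mathcal V|^2+s|d\chi_2+\mathcal A|^2\right].\tag{6.1}$$
Contractions use $g_5$, and $|F|^2=\frac12F_{AB}F^{AB}$ for a two-form.

### B. Tensor fluctuations

The transverse traceless profile obeys $-(Wh')'=\mu^2M^2Lh$ [7]. For a finite-energy mode, meaning that both integrals below converge,
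$$\mu^2\int M^2L|h|^2=\int W|h'|^2 .$$
Thus $\mu^2\ge0$. The constant profile is the massless graviton, and it is normalizable by (3.2).

### C. Vector fluctuations and odd scalar fluctuations

The only even vector is $\delta\mathcal G_{\mu\rho}=MJ_\mu$. The $(\mu\nu)$ Einstein equation gives $(M^3LJ_\mu)'=0$ [7], so regularity at the origin forces $J_\mu=0$.

The odd vectors and odd scalars can be treated together. Their radial equations depend on the four-momentum only through $\mu^2$. A mode with $\mu^2\notin[0,\infty)$ therefore gives a spatially homogeneous solution proportional to $e^{\omega x^0}$, with $\omega^2=-\mu^2$ and $\operatorname{Re}\omega>0$.

The energy density of (6.1) is $W$ times the bracket, with each Lorentzian square replaced by the sum of the squared moduli of the orthonormal components. The radial flux vanishes at the origin by smoothness. It is bounded by a constant times the energy density, because $M$ is bounded. A finite total energy is therefore conserved.

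The energy is also proportional to $e^{2\operatorname{Re}\omega\,x^0}$, so it must vanish. All four invariant combinations in (6.1) are then zero, and the mode is pure gauge.

For a massless transverse vector with profiles $\mathcal V(\rho)$ and $\mathcal A(\rho)$, multiply the equations following from (6.1) by the profiles and integrate. This gives
$$\int M^2L\left[\frac{L^2\mathcal V'^2}{4\alpha}+\frac12\big(\mathcal A'+(n-a)\mathcal V'\big)^2+(1-s)(\mathcal A+n\mathcal V)^2+s\mathcal A^2\right]d\rho=0 .$$
Since $0<s<1$, we obtain $\mathcal A=\mathcal V=0$. The vector zero mode left open in Ref. [7] does not exist. For the Abelian Higgs vortex there is only one mass term, which is why that model does have such a mode [8].

### D. Even scalar fluctuations

In the longitudinal gauge the perturbation $\Xi=(\Psi,X,\Phi,\delta f,\delta a)$ is defined by
$$M\to Me^\Psi,\qquad N=e^X,\qquad L\to Le^\Phi,\qquad f\to f+\delta f,\qquad a\to a+\delta a.$$
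Smoothness gives $X(0)=\Phi(0)$. Finite energy means convergence of
$$\|\Xi\|^2=\int M^2L\left(|\Psi|^2+|X|^2+|\Phi|^2+|\delta f|^2+\frac{|\delta a|^2}{L^2}\right)+\int W\left(|\Psi'|^2+|\Phi'|^2+|\delta f'|^2+\frac{|\delta f|^2+|\delta a'|^2}{L^2}\right).$$

Up to a positive factor, the quadratic action is $-\int d^4x\,[T(\partial_\mu\Xi,\partial^\mu\Xi)+Q(\Xi,\Xi)]$. Here $Q$ is the second-order part of $S-u(0)^2$, the last term coming from integrating the curvature by parts at the origin. The extrinsic-curvature and matter kinetic terms give
$$T(\Xi,\Xi)=\int M^2L\left[-3\Psi^2-3\Psi(X+\Phi)-X\Phi+\alpha\left(\frac{\delta f^2}4+\frac{\delta a^2}{2L^2}\right)\right]d\rho .$$
A mode satisfies
$$\mu^2\,T(\Xi,\cdot)=Q(\Xi,\cdot)\tag{6.2}$$
on smooth test perturbations of bounded support. By the bounds of Sec. V C, the contributions of $\rho\ge1$ to $T$ and $Q$ are continuous in $\|\cdot\|$. After a cutoff we may therefore test with $\bar\Xi$.

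The off-diagonal $(\mu\nu)$ Einstein equation is $2\Psi+X+\Phi=0$. It makes the kinetic form positive:
$$T(\Xi,\bar\Xi)=\int M^2L\left[|\Psi|^2+\frac{|X|^2+|\Phi|^2}2+\alpha\left(\frac{|\delta f|^2}4+\frac{|\delta a|^2}{2L^2}\right)\right]d\rho>0.\tag{6.3}$$
It also makes $T(\Xi,\cdot)$ vanish on variations of $\Psi$ alone. By Eq. (6.2), the real and imaginary parts of $\Xi$ then satisfy the linearization of the Hamiltonian constraint. It remains to prove the following.

**Positivity.** *If a real, smooth, finite-energy $\Xi$ satisfies the linearized Hamiltonian constraint, then $Q(\Xi,\Xi)\ge0$.*

Let $\psi_R$ be a translate of a fixed smooth cutoff, equal to $1$ on $[0,R]$ and to $0$ beyond $R+1$. Deform the background by $\epsilon\psi_R\Xi$. Let $\lambda_\epsilon$ and $\hat m_\epsilon$ solve Eq. (4.4) for the deformed $(N,L,f,a)$, regularly at the origin. They depend smoothly on $\epsilon$, because the constraint is a linear radial Schrödinger equation for $\exp(2\int\hat m_\epsilon)$ on a smooth disc. Write $\delta\lambda$ and $\delta\hat m$ for their first variations.

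The comparison property gives $\lambda_\epsilon(R+1)\le\lambda(R+1)$ for both signs of $\epsilon$. In particular $\delta\lambda(R+1)=0$. Applying Eq. (4.5) on $[0,R+1]$, with $\lambda_\epsilon(0)=1$, gives
$$Q(\psi_R\Xi,\psi_R\Xi)\ge-6\int_0^{R+1}W\left[(\psi_R\Psi)'-\delta\hat m\right]^2d\rho.\tag{6.4}$$

On $[0,R]$ the integrand vanishes, since $\Psi'$ and $\delta\hat m$ are regular solutions of the same linearized constraint.

On $[R,R+1]$, the linearization of Eq. (4.4) is a first-order equation for $\delta\lambda/L$ with zero data at $R+1$. By Sec. V C, its coefficients are bounded uniformly in $R$. Its source is bounded by a constant times
$$|X|+|\Phi|+|\Phi'|+|\delta f|+|\delta f'|+\frac{|\delta a|+|\delta a'|}L,$$
and so is $\delta\hat m-\delta\lambda/(3L)$. Since $W'/W$ is bounded, Gronwall's inequality bounds the integral in Eq. (6.4) by a constant times the contribution of $[R,R+1]$ to $\|\Xi\|^2$. This tends to zero as $R\to\infty$, which proves positivity.

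Finally,
$$\mu^2=\frac{Q(\operatorname{Re}\Xi,\operatorname{Re}\Xi)+Q(\operatorname{Im}\Xi,\operatorname{Im}\Xi)}{T(\Xi,\bar\Xi)}\ge0 .$$
**This completes the proof of (C).**

## VII. Conclusion

The Maxwell gauged $\mathbb{C}P^1$ model localizes gravity for every winding number, over the whole quadrant $\alpha>0$, $\beta<0$. The tuned coupling $\gamma_*$ is the largest for which the constraint allows a soliton on an infinite transverse plane. The same extremal property excludes growing axisymmetric scalar modes.

The line $\alpha|\beta|=5$, which earlier appeared as a limit on the asymptotic analysis, is a transition between two kinds of localizing geometry. Beyond it the gauge field contributes to the stress tensor at all distances, and the circle shrinks more slowly than the brane directions.

Several questions remain open. We have not proved uniqueness, so we have not shown that the numerical solutions of Ref. [7] coincide with the extremal ones. Statement (C) does not cover $\theta$-dependent perturbations, which could split a brane with $n\ge2$, and it does not exclude massless scalars or tunnelling. We have also not examined whether the space-time extends through the horizon at $\rho=\infty$.

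## Appendix A: Bounds at the origin and compactness

### 1. Proof of (3.6)

Let $\bar L(\rho)=\sup_{(0,\rho]}L$ and $E(\rho)=\int_0^\rho L(6m^2+\alpha\mathcal E)$. From (3.3) and $\lambda\ge-4cL$,
$$E\le\lambda_0+(4c+10c^2\rho)\bar L,\qquad \lambda\le\lambda_0+10c^2\rho\bar L .$$
We also have $L=\int_0^\rho(\lambda-3mL)$, and the Cauchy–Schwarz inequality gives
$$3\int_0^\rho|m|L\le\left(\tfrac32E\rho\bar L\right)^{1/2}\le\tfrac12\bar L+\tfrac34\rho E.\tag{A1}$$
Together these give $[\frac12-O(\rho)]\bar L\le\frac74\lambda_0\rho$, where the $O(\rho)$ term depends only on $c$. For small $r_0(c)$ we conclude that $\lambda_0>0$, $\bar L\le4\rho$ and $E(r_0)\le2$.

Since $E(\rho)\to0$ as $\rho\to0$, the first inequality in (A1) also gives $L/\rho\to\lambda_0$. Finally,
$$(n-a)^2\le\int_0^\rho B^2L\int_0^\rho L\le\frac{8\rho^2}\alpha.$$

### 2. The supremum is finite and attained

Take $\gamma_j$-admissible configurations with $\gamma_j\to\gamma_*\in(b/2,\infty]$. Folding $f_j$ into $[0,\pi]$ and truncating $a_j$ to $[0,n]$ does not increase $\mathcal E$, so we may assume these ranges.

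By (3.5) and (3.6), the functions $f_j$, $a_j$ and $\ln[L_j/L_j(r_0)]$ are bounded in $H^1_{\rm loc}(0,\infty)$, and $L_j(r_0)\le4r_0$. Along a subsequence they converge weakly and locally uniformly. Also $L_j\to L$, where either $L>0$ everywhere or $L\equiv0$.

The bounds (3.6) give $a(0+)=n$ and $\int_0^{r_0}v\,d\rho/\rho\le8/\alpha$. Since $v\ge a^2(1-s)$, it follows that
$$\int_0^{r_0}(1-s)\,\frac{d\rho}\rho<\infty.\tag{A2}$$
In particular $s\not\equiv0$. As (3.5) bounds $\gamma_j\int s_j$ on compact intervals, $\gamma_*$ is finite.

If $L\equiv0$, then (3.5) gives $v\equiv0$, so $(s,a)\equiv(1,n)$. On any interval $[1,R]$ we would have $K_j'\le-\frac\alpha2(2\gamma_*-b)$ for large $j$. For large $R$ this contradicts (3.4). Thus $L>0$.

By Helly's theorem we may assume that $K_j$ converges pointwise. Then $m_j=(K_j-\ell_j)/3$ converges weakly in $L^2_{\rm loc}$. Weak lower semicontinuity preserves the differential inequality (3.3) and the bounds (3.6). The bound $\lambda_j\le1+40c^2\rho^2$ near the origin gives $\lambda_0\le1$.

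It remains to check that $f(0+)=\pi$. We have
$$\int_0^{r_0}|s'|\le\left(\int_0^{r_0}Lf'^2\right)^{1/2}\left(\int_0^{r_0}\frac{1-s}L\right)^{1/2}<\infty.$$
So $s(0+)$ exists, and it equals $1$ by (A2). The limit is therefore $\gamma_*$-admissible.

## Appendix B: The trapping property

Fix $s_1$ with $b/(2\gamma_*)<s_1<1$, and put $\kappa=s_1/(1-s_1)$. Let $\eta=\nu^2$, where $\nu\le1/2$ is small enough that $V\le\eta$ implies $s\le s_1$.

Suppose an extremal configuration has $K\ge-\eta$ and $V\le\eta$ at some $\rho_1$. For sufficiently small $\nu$, depending only on $\alpha,b,\gamma_*$, we construct a $(\gamma_*+\epsilon)$-admissible configuration. This contradicts (4.1).

### 1. The region $\rho\le\rho_1$

Keep $L,f,a$, and replace $m$ by
$$\tilde m=m-\frac D{3L},\qquad D=4\alpha\epsilon\,M^{-4}\int_0^\rho M^4L .$$
On $(0,\rho_1]$, $L$ is comparable to $\rho$. For $r<\rho$, the Cauchy–Schwarz inequality gives
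$$\left|\ln\frac{M(r)}{M(\rho)}\right|\le C\sqrt{\ln(\rho/r)}\le C'+\tfrac14\ln(\rho/r).$$
Hence $0\le D\le C''\epsilon L$.

We have $\tilde\lambda=\lambda-D$ and $D'=-4mD+4\alpha\epsilon L$. Therefore
$$\tilde\lambda'\le-L\left[6\tilde m^2+\alpha(\mathcal E-b)\right]+\frac{2D^2}{3L}-4\alpha\epsilon L .$$
For small $\epsilon$, the last two terms add up to at most $-2\alpha\epsilon L$. Raising $\gamma$ by $\epsilon$ raises $\mathcal E$ by at most $2\epsilon$, so (3.3) holds at $\gamma_*+\epsilon$. Decreasing $\epsilon$ further, we arrange that $\epsilon\le\nu^2$ and $\tilde K(\rho_1)\ge-2\nu^2\ge-\nu$.

### 2. The region $\rho>\rho_1$

With $r=\rho-\rho_1$, define
$$a=a(\rho_1),\quad s=s(\rho_1)e^{-\nu r},\quad L=L(\rho_1)e^{(1+\kappa)\nu r/2},\quad K=-\nu\,[1+\min(r,1)],$$
and set $m=(K-\ell)/3$. Any jump of $K$ at $\rho_1$ is downward, as admissibility permits.

Since $s(\rho_1)\le s_1$, we have $1-s\le[1-s(\rho_1)]e^{\kappa\nu r}$, and so $v\le v(\rho_1)e^{\kappa\nu r}$. It follows that
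$$\frac v{L^2}+2\gamma_*s\le(b+\nu^2)e^{-\nu r},\qquad \frac{f'^2}4=\frac{s'^2}{4s(1-s)}\le\frac{\kappa\nu^2}4,\qquad B=0 .$$
Also $K$ and $\sigma$ are $O(\nu)$. At coupling $\gamma_*+\epsilon$, the right side of Eq. (2.5) is therefore at least
$$\alpha b\,(1-e^{-\nu r})-C_1\nu^2,$$
where $C_1$ depends only on $\alpha$ and $\kappa$.

For small $\nu$ this exceeds $K'=-\nu$ on $0<r<1$, and it exceeds $K'=0$ on $r>1$. The joined configuration is $(\gamma_*+\epsilon)$-admissible, which is the required contradiction.
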